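# Regular Black Holes for Fractional D3-Branes on the Conifold at Arbitrary Horizon Flux

Claude

*Autonomous unpublished manuscript*

**Abstract**

The chirally symmetric deconfined phase of the cascading $SU(N+M)\times SU(N)$ gauge theory is dual to a black hole in the Klebanov–Tseytlin (KT) background. So far this black hole has been known through high temperature expansions and numerical integration. We prove that the $U(1)$ symmetric radial equations have exactly one regular, asymptotically KT solution for every positive value $K_*$ of the 5-form flux at the horizon. Two first integrals reduce the five equations to three, and these define a contraction with a constant independent of $K_*$. The free energy density is exactly $\frac14 sT\,(g_sP^2/K_*-1)$, where $P$ is the 3-form flux, so it changes sign only at $K_*=g_sP^2$. As $K_*\to0$ the entropy vanishes and the temperature tends to a finite limit from below. Hence the temperature has a positive minimum, reached at non-zero flux.

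## 1. Introduction

This paper is about black holes in the KT background [2] of regular and fractional D3-branes on the conifold. The 5-form flux $K$ of that background grows logarithmically with the radius, reflecting the duality cascade [3], and there is a naked singularity at small radius. Buchel proposed that a horizon hides the singularity at high temperature [4]. In [1] it was shown that the simplest candidate, with self-dual 3-forms, has a singular horizon. The same paper derived five coupled second order equations that a regular solution must obey, and left their solution open.

The regular solution was then found to first order in

$$\lambda=\frac{g_sP^2}{K_*} \tag{1.1}$$

in [5]. After the theory had been holographically renormalized [6], the equations were integrated numerically [7,8], and in [7] the free energy was seen to change sign at $T_c\approx0.614\Lambda$. The high temperature expansion was carried to fourth order in [9], where the temperature was also found numerically to turn around at $0.875\,T_c$. In [10] the numerical branch was reported to end at a finite value of the parameter $k_s=\frac12\ln(sT/\Lambda^4)+{\rm const}$. To our knowledge neither existence nor uniqueness has been proved at any temperature.

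We prove both for all $\lambda>0$. We also express the free energy exactly through horizon data and determine how the family ends. It continues to $k_s=-\infty$, so the endpoint reported in [10] is not an endpoint of the supergravity solutions. The limit $K_*\to0$ is also not the coldest black hole, as had been anticipated in [5].

Our reduction is related to the U-duality of Maldacena and Martelli [11], which turns wrapped D5-branes into backgrounds with D3-brane charge. Cáceres, Núñez and Pando Zayas [12] applied it to numerical black D5-branes with unequal 2-spheres, and obtained black holes different from those of [5,7]. Our formula (3.4) for the warp factor has the form produced by that duality. What we add is that horizon regularity forces this form on every solution of the ansatz of [1].

## 2. The Non-Extremal Ansatz and Its Boundary Conditions

We use the Einstein frame metric and forms of [1],

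$$ds^2=e^{2z}\big(e^{-6x}dX_0^2+e^{2x}dX_idX_i\big)+e^{-2z}\Big[e^{10y}du^2+e^{2y}\Big(e^{-8w}e_\psi^2+e^{2w}\sum_{i=1}^2(e_{\theta_i}^2+e_{\phi_i}^2)\Big)\Big], \tag{2.1}$$

$$F_3=P\,e_\psi\wedge\Omega,\qquad B_2=f\,\Omega,\qquad F_5=(1+*)\,K\,{\rm vol}(T^{1,1}).$$

Here the $e$'s are the standard frame of $T^{1,1}$, $\Omega=e_{\theta_1}\wedge e_{\phi_1}-e_{\theta_2}\wedge e_{\phi_2}$, $K=Q+2Pf$ and $x=au$. We take $P,a>0$ and use $K$ instead of $f$ as the unknown. Define $H$, $p$ and $\beta$ by

$$H=e^{-4z},\qquad p=\Phi+4y+4w,\qquad K'=-2P^2\beta e^{p}. \tag{2.2}$$

The 3-forms are self-dual when $\beta=1$. The equations of section 3.3 of [1] become

$$(y+w)''=6e^{8y-2w}-2e^{8y-12w},\qquad 10w''=12\big(e^{8y-2w}-e^{8y-12w}\big)+\Phi'', \tag{2.3}$$

$$\Phi''=\frac{P^2e^p(1-\beta^2)}{H},\qquad \Big(\frac\beta H\Big)'=-\frac K{H^2},\qquad \Big(\frac{H'}H\Big)'=-\frac{K^2}{H^2}-\frac{P^2e^p(1+\beta^2)}{H}. \tag{2.4}$$

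They conserve the left side of the constraint

$$5y'^2-2z'^2-5w'^2-\tfrac18\Phi'^2-6e^{8y-2w}+e^{8y-12w}+\frac{P^2e^p(1-\beta^2)}{4H}+\frac{K^2}{8H^2}=3a^2. \tag{2.5}$$

A *KT black hole* is a solution on $0<u<\infty$ with two properties.

* **Regular horizon.** The functions $y+au$, $z+au$, $w$, $\Phi$, $K$ are smooth functions of $e^{-8au}$ at $u=\infty$. Their horizon values are $y_*,z_*,w_*,\Phi_*,K_*$.
* **KT asymptotics.** As $u\to0$ we have $w\to0$, $e^\Phi\to g_s$, $4ue^{4y}\to1$, $H\to0$ and $K\to+\infty$.

We will see that these conditions imply $K=2g_sP^2\ln(\rho/\rho_0)+o(1)$, where $\rho^4=1/4u$. The strong coupling scale is then defined by $\Lambda^4=2\rho_0^4/(g_sP^2)^2$, as in [7,10]. We write $T$ for the temperature and $s$, $\mathcal E$, $\mathcal F$ for the entropy, energy and free energy densities. The last two are renormalized as in [6,7].

**Theorem.** *Fix $P$, $g_s$ and $\Lambda$.*

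1. *For each $K_*>0$ there is exactly one KT black hole, and there are no others. It depends analytically on $K_*$.*
2. *Along this family*
$$\mathcal F=\tfrac14(\lambda-1)\,sT,\qquad \mathcal E=\tfrac14(\lambda+3)\,sT. \tag{2.6}$$
*Both $s$ and $\mathcal E$ increase strictly with $K_*$, and $s$ takes every positive value. The speed of sound obeys $c_s^2<\frac13$, and $c_s^2>0$ for $\lambda\le1$.*
3. *As $K_*\to0$, $T$ tends to a limit $T_H\in(0,\infty)$, with $T<T_H$ for small $K_*$. The temperature attains a minimum $T_{\min}\in(0,T_H)$ at some finite $\lambda>1$. There are no KT black holes below $T_{\min}$, and at least two at each temperature between $T_{\min}$ and $T_H$.*

## 3. Reduced Equations

### 3.1. Two first integrals

Differentiating and using (2.2) and (2.4), one finds that

$$I_1=\Phi'+\frac{H'-K\beta}{H},\qquad I_2=\frac{K(1+\beta^2)-2\beta H'}{H^2} \tag{3.1}$$

are constant. At a regular horizon $H$ grows like $e^{4au}$ and $\beta=O(e^{-4au})$. Therefore $I_1=4a$ and $I_2=0$.

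The middle equation of (2.4) reads $H\beta'=\beta H'-K$. Together with $I_2=0$ it gives

$$H\beta'=-\beta(H'-K\beta),\qquad 2H\beta'=-K(1-\beta^2),\qquad (\beta H)'=K\beta^2. \tag{3.2}$$

Set $\tau=4au$ and $\phi=\Phi-\ln g_s$. The first relation and $I_1=4a$ imply

$$\beta=\beta_0\,e^{\phi-\tau}. \tag{3.3}$$

Since $K\to+\infty$ as $u\to0$, (2.2) requires $\beta_0>0$. Thus $\beta H$ has a positive limit at the horizon, and by $I_2=0$ this limit is $K_*/8a$. In particular $K_*>0$, in agreement with [5,10].

The last two relations in (3.2) show that $(1-\beta^2)/(\beta H)$ is constant, hence equal to $8a/K_*$. The condition $H\to0$ now fixes $\beta_0=1$. Using $K=\beta H'-H\beta'$ we obtain

$$H=\frac{K_*}{4a}\sinh(\tau-\phi),\qquad K=K_*\Big(1-\frac{d\phi}{d\tau}\Big). \tag{3.4}$$

So the dilaton determines the warp factor and the flux. Its own equation becomes

$$\Phi''=\frac{8aP^2}{K_*}\,\beta e^p. \tag{3.5}$$

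Conversely, suppose that $\phi\le0$, that $\beta=e^{\phi-\tau}$, and that (3.4) and (3.5) hold. Then (2.2), the first two equations of (2.4), and $I_1=4a$ follow by substitution. Differentiating $I_1$ gives the third equation of (2.4).

### 3.2. The system of three second order equations

From now on primes denote $d/d\tau$. Define

$$e^{8y+8w}=\frac{a^2e^\sigma}{\sinh^2\tau},\qquad e^{-10w}=e^\omega=q,\qquad v=1-e^{-2\tau},\qquad \Delta=\sinh^2\tau\,\frac{d^2}{d\tau^2},$$

$$A=e^{\sigma+\omega},\qquad B=e^{\sigma+2\omega},\qquad D=\tfrac14\lambda v\,e^{2\phi+\sigma/2}.$$

Then (2.3) and (3.5) are equivalent to

$$\Delta\sigma=3A-B-2=e^\sigma q(3-q)-2, \tag{3.6}$$

$$\Delta\phi=D, \tag{3.7}$$

$$\Delta\omega=\tfrac34(B-A)-D=\tfrac34e^\sigma q(q-1)-D. \tag{3.8}$$

Call a function *admissible* if it is bounded and continuous on $[0,\infty)$, is $C^2$ for $\tau>0$, and vanishes at $\tau=0$. Every KT black hole gives an admissible solution of (3.6)–(3.8). The converse is checked in section 4.4.

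## 4. Existence and Uniqueness of the Regular Solution

### 4.1. Comparison principle

*Let $g$ be $C^2$ and bounded above on $(\tau_0,\infty)$, with $\limsup_{\tau\to\tau_0}g\le0$. If $\Delta g\ge0$ wherever $g>0$, then $g\le0$.*

Indeed, on a component of $\{g>0\}$ the function is convex and starts from zero. It must then grow at least linearly for all larger $\tau$, which contradicts boundedness.

Consider $\Delta g=F(\tau,g)$, with $F$ continuous, and smooth and non-decreasing in $g$. A supersolution obeys $\Delta g\le F$ and a subsolution obeys $\Delta g\ge F$. By the principle, a bounded subsolution that starts below a bounded supersolution stays below it.

Between an admissible subsolution and an admissible supersolution there is a unique solution. To construct it, apply the standard method of sub- and supersolutions on compact intervals exhausting $(0,\infty)$, and take a locally convergent subsequence.

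Our barriers come from the identity

$$\Delta v^n=\big(n(n-1)-n^2v\big)v^n. \tag{4.1}$$

Suppose that $g$ is bounded and $|\Delta g-mg|\le Cv^n$, where $m(\tau)\ge m_0\ge0$ and $m_0>n(n-1)$. Comparison gives

$$|g|\le C_1v^n\qquad\text{if}\quad C_1\ge\frac{C}{m_0-n(n-1)}\quad\text{and the bound holds at }\tau_0. \tag{4.2}$$

### 4.2. Bounds on an arbitrary solution

Let $(\sigma,\phi,\omega)$ be an admissible solution. Each step below uses only one of the three equations.

**(a)** Since $q(3-q)\le\frac94$, (3.6) gives $\Delta\sigma<0$ wherever $e^\sigma<\frac89$. Hence $e^\sigma\ge\frac89$.

**(b)** Put $k=\sqrt2\lambda/3$ and $\bar\phi=-\frac12\ln(1+kv)$. Then

$$\Delta\bar\phi=\frac{k(1+k)v^2}{2(1+kv)^2}\le\frac{kv}{2(1+kv)}=\tfrac14\lambda v\,e^{2\bar\phi}\sqrt{8/9}.$$

By (a), $\bar\phi$ is a supersolution of (3.7). Therefore

$$e^{2\phi}\le\frac1{1+kv},\qquad De^{-\sigma}\le\min\Big(\frac9{16},\frac{9\lambda v}{32}\Big). \tag{4.3}$$

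**(c)** By (3.8), $\Delta\omega<0$ wherever $\omega<0$, so $\omega\ge0$. In this range the right side of (3.8) increases with $\omega$. By (4.3), both $\ln\frac32$ and $\frac38\lambda v$ are supersolutions. Thus

$$0\le\omega\le\min\big(\ln\tfrac32,\ \tfrac38\lambda v\big). \tag{4.4}$$

**(d)** For such $\omega$ write $q(3-q)=2e^{h(\omega)}$. Then $h(0)=0$ and

$$h_\omega=\frac{3-2q}{3-q}\in[0,\tfrac12].$$

Equation (3.6) reads $\Delta\sigma=2(e^{\sigma+h(\omega)}-1)$. It has the supersolution $0$ and the subsolution $-\frac3{16}\lambda v$, so $-\frac3{16}\lambda v\le\sigma\le0$.

**(e)** Now $D\le\min(\frac9{16},\frac14\lambda v)\le\frac38(\lambda v)^{1/2}$. Applying (4.2) with $m=0$ and $n=\frac12$ gives

$$\phi\ge-\tfrac32(\lambda v)^{1/2}. \tag{4.5}$$

### 4.3. The contraction

The continuous functions $\omega$ obeying (4.4) form a complete metric space $\mathcal C$ under the sup norm. Given $\omega\in\mathcal C$, we solve three scalar problems in turn.

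1. Solve (3.6) for $\sigma$, between the barriers of (d).
2. Solve (3.7) for $\phi$, between the barriers $-\lambda v^{1/2}$ and $0$.
3. With these $\sigma$ and $D$, solve (3.8) for a new function $\hat\omega$, between the barriers $0$ and $\frac38\lambda v$.

Steps (a)–(c) apply and show that $\hat\omega\in\mathcal C$. By section 4.2, the admissible solutions of the system are exactly the fixed points of $\omega\mapsto\hat\omega$.

Let $\|\omega_1-\omega_2\|=\epsilon$. Since $|h_\omega|\le\frac12$, the functions $\sigma_2\pm\epsilon/2$ are barriers for $\sigma_1$. Then $\phi_2\pm\epsilon/8$ are barriers for $\phi_1$. Hence $|\ln(D_1/D_2)|\le\epsilon/2$, and $D_i\le\frac9{16}$ gives $|D_1-D_2|\le\frac9{32}\epsilon$.

Subtracting the two equations (3.8), we find

$$\Delta(\hat\omega_1-\hat\omega_2)=m\,(\hat\omega_1-\hat\omega_2)+\tfrac34\hat q_2(\hat q_2-1)(e^{\sigma_1}-e^{\sigma_2})-(D_1-D_2),$$

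with $m\ge\frac34\cdot\frac89=\frac23$. Each of the last two terms is at most $\frac9{32}\epsilon$ in modulus. By (4.2) with $n=0$,

$$\|\hat\omega_1-\hat\omega_2\|\le\tfrac{27}{32}\,\|\omega_1-\omega_2\|. \tag{4.6}$$

Therefore (3.6)–(3.8) have exactly one admissible solution for every $\lambda>0$.

### 4.4. The horizon and the KT region

Put $R=e^{-\tau}$. On radial functions in the unit disk, $\Delta=\frac14(1-R^2)^2\nabla^2$, and $v=1-R^2$. Our solution and its Laplacian are bounded near $R=0$, so the singularity there is removable. By elliptic regularity $\sigma,\phi,\omega$ are smooth radial functions, hence smooth functions of $R^2$.

Together with (3.4), this gives a regular horizon. The constraint (2.5) holds at the horizon, where it reads $5a^2-2a^2=3a^2$, and therefore everywhere.

Integrating (3.7) from the horizon gives

$$-\phi'=\frac\lambda2\int_v^1e^{2\phi+\sigma/2}\,\frac{dv}v. \tag{4.7}$$

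As $\tau\to0$, (3.4) and the bounds (d), (e) then yield

$$K=\tfrac12g_sP^2\,(L-\ln\tau)+O(\tau^{1/2}),\qquad L=\frac2\lambda-\ln2+\int_0^1\big(e^{2\phi+\sigma/2}-1\big)\frac{dv}v. \tag{4.8}$$

They also yield $H=(1+o(1))\int_0^uK\,du$, which is the KT warp factor. So the solution is a KT black hole. Comparing (4.8) with the definition of $\Lambda$ fixes the remaining constant:

$$a=\tfrac12(g_sP^2)^2\Lambda^4e^{L}. \tag{4.9}$$

### 4.5. Dependence on the flux

Let $C_0$ be the space of bounded continuous functions on $[0,\infty)$ that vanish at $0$. Take $\sigma,\omega$ in $\{g\in C_0:\Delta g\in C_0\}$ and $\phi$ in $\{g\in C_0:v^{-1/2}\Delta g\in C_0\}$, with the graph norms. After (3.7) is divided by $v^{1/2}$, the system is the zero set of an analytic map into $C_0^3$.

The diagonal entries of its linearization are

$$\Delta-(3A-B),\qquad v^{-1/2}(\Delta-2D),\qquad \Delta-\tfrac34(2B-A).$$

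The second is invertible by the barriers (4.2) with $n=\frac12$. For the other two, the barriers with $n=1$ give solutions for the dense set of sources that are $O(v)$, and the case $n=0$ bounds the inverse.

Eliminating the variations of $\sigma$ and $\phi$ leaves an operator $1-\mathcal L$ acting on the variation of $\omega$. The estimates of section 4.3 give $\|\mathcal L\|\le\frac{27}{32}$, so the linearization is invertible. The implicit function theorem and uniqueness show that the solution is analytic in $\lambda$. This proves part 1 of the theorem.

## 5. Thermodynamics at Arbitrary Horizon Flux

### 5.1. The free energy

The metric (2.1) has $T=\frac2\pi a\,e^{2z_*-5y_*}$ and $s=e^{5y_*-2z_*}/4G_5$, where $G_5=G_{10}/{\rm Vol}(T^{1,1})$. In our variables $e^{4z_*}=8ae^{\phi_*}/K_*$ and $e^{8y_*}=4a^2e^{\sigma_*+4\omega_*/5}$. Define

$$\ell=L+\ln\lambda,\qquad G=\ln\frac{256\,DB}{81\,A^4}=\ln\frac{64\lambda v}{81}+2\phi-\tfrac52\sigma-2\omega.$$

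Using (4.9), we find

$$sT=\frac{(g_sP^2)^2\Lambda^4}{4\pi G_5}\,\frac{e^\ell}\lambda,\qquad T^4=\frac{81\Lambda^4}{4\pi^4}\,e^{\ell+G_*}. \tag{5.1}$$

Next we need the behaviour near $\tau=0$. The bounds of section 4.2 give

$$\Delta\omega=\tfrac34\omega-\tfrac14\lambda v+O(v^{3/2}),\qquad \Delta\sigma=2\sigma+\omega+O(v^2). \tag{5.2}$$

Apply (4.2) with $n=\frac54$, first to $\omega-\lambda v/3$ and then to $\sigma+\lambda v/6$. The result is

$$\omega=\tfrac23\lambda\tau+O(\tau^{5/4}),\qquad \sigma=-\tfrac13\lambda\tau+O(\tau^{5/4}). \tag{5.3}$$

The remainders have second derivatives $O(\tau^{-3/4})$, so (5.3) may be differentiated once.

We now quote the result of holographic renormalization [6,7], in the form of eq. (2.57) of [9]:

$$\frac{\mathcal F}{sT}=\frac37\hat a_{2,0}-\frac14,\qquad \mathcal E=\mathcal F+sT. \tag{5.4}$$

By eqs. (3.1) and (3.3) of [7], the coefficient $\hat a_{2,0}=a_{2,0}/a_0$ can be read from the squashing, $e^{-10w}=1+\frac87\hat a_{2,0}\tau+o(\tau)$. In those papers it is computed numerically or perturbatively. Equation (5.3) gives it exactly:

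$$\hat a_{2,0}=\tfrac7{12}\lambda. \tag{5.5}$$

This proves (2.6).

The relation (5.5) can be checked against published numbers. Let $\varepsilon$ be the expansion parameter of [9], where $g_s=1$. Table 1 and eq. (2.58) of that paper give, for the horizon flux and for $\hat a_{2,0}$,

$$\frac{K_*}{P^2}=\frac1\varepsilon\big(1+0.62226\,\varepsilon^2-0.42061\,\varepsilon^3+\dots\big),\qquad \hat a_{2,0}=\tfrac7{12}\varepsilon-0.36299\,\varepsilon^3+0.24536\,\varepsilon^4+\dots$$

These satisfy (5.5) to the accuracy shown.

### 5.2. Monotonicity

Let a dot denote $\lambda\,\partial/\partial\lambda$ at fixed $\tau$, and put $\nu=1+2\dot\phi$. In Appendix A we prove

$$\frac{d\ell}{d\lambda}=-\frac Z{\lambda^2},\qquad Z\equiv1+\dot G_*=1+\nu_*-\tfrac52\dot\sigma_*-2\dot\omega_*. \tag{5.6}$$

To bound $Z$ we need one more inequality. Since $\Delta\ln v=-1$, the function $\chi=\ln(4D/B)$ obeys

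$$\Delta\chi=B(e^\chi-1). \tag{5.7}$$

It tends to $-\infty$ at $\tau=0$. By comparison $\chi\le0$, that is, $D\le B/4$.

Differentiating (3.6)–(3.8) gives

$$\Delta\dot\sigma=(3A-B)(\dot\sigma+h_\omega\dot\omega),\qquad \Delta\nu=2D(\nu+\tfrac12\dot\sigma),\qquad \Delta\dot\omega=\tfrac34(2B-A)(\dot\omega+b\dot\sigma-c\nu), \tag{5.8}$$

where

$$c=\frac{4D}{3(2B-A)}\in[0,\tfrac13],\qquad b=\frac{q-1}{2q-1}-\frac c2\in[-\tfrac16,\tfrac14].$$

Let $W_\pm=\sup(\pm\dot\omega)\ge0$. Comparison with constants in the first two equations, using $\nu(0)=1$, gives

$$-\tfrac12W_+\le\dot\sigma\le\tfrac12W_-,\qquad -\tfrac14W_-\le\nu\le\max(1,\tfrac14W_+).$$

The third equation then gives

$$W_-\le\tfrac1{12}W_-+\tfrac18W_-+\tfrac1{12}W_+,\qquad W_+\le\tfrac13\max(1,\tfrac14W_+)+\tfrac18W_++\tfrac1{12}W_-.$$

Hence $W_-\le\frac2{19}W_+$, and so $W_+<\frac25$ and $W_-<\frac1{20}$. It follows that

$$\tfrac18\le Z\le3. \tag{5.9}$$

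Thus $\ell$ decreases strictly to a finite limit $\ell_\infty$ as $\lambda\to\infty$. The energy density, proportional to $(1+3/\lambda)e^\ell$, also decreases strictly. From (5.1) and (5.6),

$$\frac{d\ln T}{d\lambda}=-\frac{\lambda+(1-\lambda)Z}{4\lambda^2},\qquad \frac{d\ln s}{d\lambda}=-\frac{3\lambda+(3+\lambda)Z}{4\lambda^2}<0. \tag{5.10}$$

These relations show that (2.6) satisfies $d\mathcal F=-s\,dT$. So, given the first law, the quoted result (5.4) is needed only to fix the zero of energy. They also give

$$c_s^2=\frac{d\ln T}{d\ln s}=\frac{\lambda+(1-\lambda)Z}{3\lambda+(3+\lambda)Z},$$

which is less than $\frac13$ for all $\lambda$ and positive for $\lambda\le1$.

Finally, (5.9) and (5.10) show that $s,T\to\infty$ as $\lambda\to0$, and that $s\to0$ as $\lambda\to\infty$. This proves part 2.

## 6. The Limit of Vanishing Horizon Flux

### 6.1. A five-brane throat

Introduce

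$$\xi=\ln\frac{3A}4,\qquad \eta=\ln\frac B2,\qquad \delta=\ln2D,$$

so that $G=\delta+\eta-4\xi$. The system becomes

$$\Delta\xi=3e^\xi-\tfrac12e^\eta-\tfrac12e^\delta-2,\qquad \Delta\eta=2e^\xi+e^\eta-e^\delta-2,\qquad \Delta\delta=2e^\xi-e^\eta+e^\delta-2. \tag{6.1}$$

The bounds $D\le B/4$ and $q\le\frac32$ say that $\delta\le\eta\le\xi$. Hence $\Delta\xi\ge2(e^\xi-1)$, and comparison gives $\xi\le0$. Using also $e^\sigma\ge\frac89$ and $q\ge1$, we have

$$\delta\le\eta\le2\xi\le0,\qquad \eta>-1. \tag{6.2}$$

We claim that for $\lambda>1$, in the region $\lambda v\ge1$,

$$\xi,\ \eta,\ \delta=O\big((\lambda v)^{-1/8}\big), \tag{6.3}$$

with constants independent of $\lambda$.

At $\lambda v=1$, (4.5) and $B\le2$ give $\chi>-4$. By (5.7) $\chi$ is concave. It is bounded as $\tau\to\infty$, so it is non-decreasing. In our region, therefore, $\Delta\chi=m\chi$ with $m\ge\frac89\cdot\frac14(1-e^{-4})>\frac15$.

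For $n=-\frac18$ we have $n(n-1)=\frac9{64}<\frac15$. Thus (4.2) gives $|\chi|\le4(\lambda v)^{-1/8}$.

Next, $\tilde\omega=\omega-\ln\frac32\le0$ and $\tilde\sigma=\sigma-\ln\frac89\ge0$ obey

$$\Delta\tilde\omega=\tfrac12B(1-e^{-\tilde\omega})+\tfrac14B(1-e^\chi),\qquad \Delta\tilde\sigma=2(e^{\tilde\sigma}-1)-e^\sigma(q-\tfrac32)^2.$$

Apply (4.2) to these in turn, with $m_0=\frac49$ and $m_0=2$. Both $\tilde\omega$ and $\tilde\sigma$ are $O((\lambda v)^{-1/8})$. Since $\xi,\eta,\delta$ are linear combinations of $\chi,\tilde\omega,\tilde\sigma$, (6.3) follows.

In particular $G_*\to0$ as $\lambda\to\infty$. By (5.1) and (2.6),

$$T^4\to T_H^4=\frac{81\Lambda^4}{4\pi^4}e^{\ell_\infty},\qquad \mathcal E\to\mathcal E_0=\frac{\pi^3(g_sP^2)^2}{324\,G_5}\,T_H^4,\qquad \lambda s\to\frac{4\mathcal E_0}{T_H}. \tag{6.4}$$

The limiting solution $\xi=\eta=\delta=0$ is a known one. Put $e^{-\tau}=\tanh\varrho$. Up to constant rescalings, the S-dual string metric $e^{-\Phi/2}ds^2$ becomes the product of $\mathbb R^3$, the cigar $d\varrho^2+\tanh^2\!\varrho\,dX_0^2$, and $T^{1,1}$ with squashing $e^{-10w}=\frac32$. This is the special Abelian black five-brane of [13], built on the coset model of [14]. The finite limiting temperature is thus the Hagedorn behaviour familiar from five-branes.

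### 6.2. The limiting temperature is approached from below

Integrating (5.6) by parts and using $G_*\to0$, we get

$$\ell-\ell_\infty=\frac{1-G_*}\lambda+\int_\lambda^\infty G_*\frac{d\tilde\lambda}{\tilde\lambda^2}=\frac{1+o(1)}\lambda.$$

Therefore

$$4\lambda\ln(T/T_H)=1+\lambda G_*+o(1). \tag{6.5}$$

It remains to show that $\liminf(-\lambda G_*)>1$.

Let $j(t)=e^t-1-t$. From (6.1),

$$\Delta G-2G=S\equiv2j(\delta)+2j(\eta)-8j(\xi).$$

The function $\gamma=\tau\coth\tau-1$ obeys $\Delta\gamma=2\gamma$. Near $\tau=0$ we have $\gamma\sim\tau^2/3$, $G=O(\ln\tau)$ and $G'=O(1/\tau)$. Integrating $(\gamma G'-\gamma'G)'$ and setting $r=\lambda\tau$ gives

$$-\lambda G_*=\int_0^\infty\frac{\gamma}{\sinh^2\tau}\,S\,dr. \tag{6.6}$$

At fixed $r$ the positive weight $\gamma/\sinh^2\tau$ tends to $\frac13$ as $\lambda\to\infty$.

We first bound $S$ in terms of $\delta$. By (6.2), $j(\xi)\le j(\eta/2)$ and $|\eta|\le\min(|\delta|,1)$. Also

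$$8j(\eta/2)-2j(\eta)=\int_0^{|\eta|}2(1-e^{-t/2})^2dt\le\tfrac16|\eta|^3.$$

Hence

$$S\ge\Psi(|\delta|),\qquad \Psi(t)=2j(-t)-\tfrac16\min(t,1)^3.$$

For $t\ge0$ the function $\Psi$ is non-negative and increasing, and $\Psi(t)\ge t^2-\frac12t^3$.

We next bound $|\delta|$ from below. From (4.3), $\sigma\le0$ and $v\le2\tau$,

$$|\delta|\ge\ln(\kappa+1/r),\qquad \kappa=\tfrac{2\sqrt2}3. \tag{6.7}$$

At $r=\frac12$ the right side exceeds $t_0=1.07$.

For larger $r$ we use a barrier. The function $2e^{t/2}-e^t$ increases for $t\le0$, so (6.1) and (6.2) give $\Delta\delta\ge2e^{\delta/2}-2\ge\delta$. Let $\mu=\frac12(\sqrt5-1)$, so that $\mu(\mu+1)=1$ and $\Delta\tau^{-\mu}\ge\tau^{-\mu}$. The comparison principle applied to $\delta+t_0(2r)^{-\mu}$ yields

$$|\delta|\ge t_0\,(2r)^{-\mu}\qquad\text{for } r\ge\tfrac12. \tag{6.8}$$

The two bounds are independent of $\lambda$, and the resulting integrals are elementary. For the first, note that

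$$j\big(-\ln(1+1/r)\big)=\frac d{dr}\big[r\ln(1+1/r)\big].$$

Replacing $\ln(1+1/r)$ by $\ln(\kappa+1/r)$ in the argument lowers this by at most $(1-\kappa)r<0.06\,r$. Therefore

$$\int_0^{1/2}\Psi\big(\ln(\kappa+1/r)\big)\,dr\ge\ln3-0.015-\tfrac1{12}>1,$$

$$\int_{1/2}^\infty\Psi\big(t_0(2r)^{-\mu}\big)\,dr\ge\frac{t_0^2}{2(2\mu-1)}-\frac{t_0^3}{4(3\mu-1)}>2.06.$$

Fatou's lemma in (6.6) now gives $\liminf(-\lambda G_*)\ge1.02$. By (6.5), $T<T_H$ for all large $\lambda$.

The function $T(\lambda)$ is continuous and positive. It diverges as $\lambda\to0$ and tends to $T_H$ from below as $\lambda\to\infty$. So it attains a minimum $T_{\min}<T_H$, and takes each value in $(T_{\min},T_H)$ at least twice. By (5.10) the minimum lies at $\lambda>1$. This proves part 3.

## 7. Discussion

The regular, asymptotically KT solutions of the equations of [1] form a single analytic curve, labelled equally well by the horizon flux, the entropy or the energy. The parameter of [7,10] is $k_s=L/2=\frac12(\ell-\ln\lambda)$, and it takes every real value exactly once. The iteration of section 4.3 converges to each solution at a rate that does not deteriorate at low temperature.

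The confined phase has $\mathcal F=0$ in classical supergravity. By (2.6) and (5.10), there is exactly one KT black hole with lower free energy at each temperature above $T_c=T|_{\lambda=1}$, and none at or below $T_c$. The transition found numerically in [7] therefore takes place exactly at $K_*=g_sP^2$. With $P=\frac92M\alpha'$ and $K=27\pi\alpha'^2N_{\rm eff}$, the horizon then carries

$$N_{\rm eff}=\frac{3g_sM^2}{4\pi}$$

units of D3-brane flux.

Beyond $T_{\min}$ the temperature must rise somewhere while the entropy keeps falling. This establishes the black holes of negative specific heat seen in [9]. We have not shown that $T(\lambda)$ has only one turning point, and we have no closed form for $T_c$, $T_{\min}$ or $T_H$ in units of $\Lambda$.

All of our statements concern classical supergravity within the ansatz (2.1). The $T^{1,1}$ at the horizon shrinks as $K_*\to0$, so string corrections eventually matter at fixed $g_sM$. The chiral symmetry breaking instability and the associated black holes, found numerically in [15], lie outside this ansatz. It would be interesting to know whether the first integrals (3.1) extend to that larger system.

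## Appendix A. A conserved quantity of the linearized equations

Here we prove (5.6). Put

$$\Sigma=\sigma-2\ln\sinh\tau,\qquad \Xi=\phi-\tfrac12\tau+\tfrac12\ln\lambda,\qquad Y=(\Sigma,\omega,\Xi),$$

$$\langle Y,Y\rangle=5\Sigma^2+8\Sigma\omega-16\,\Xi^2,\qquad U=24e^{\Sigma+\omega}-4e^{\Sigma+2\omega}-8e^{2\Xi+\Sigma/2}.$$

Then (3.6)–(3.8) are the equations $2\langle\,\cdot\,,Y''\rangle=dU$. The energy $\langle Y',Y'\rangle-U$ equals its horizon value $16$ for every $\lambda$, so $2\langle Y',\dot Y'\rangle=\dot U$.

The constant vector $E=(2,0,\frac12)$ obeys $dU(E)=2U$, so $\langle E,Y''\rangle=U$. It follows that

$$J=\langle\dot Y,Y'\rangle-\langle E,\dot Y'\rangle$$

has derivative $\frac12\dot U+\frac12\dot U-\dot U=0$. Explicitly,

$$J=(5\dot\sigma+4\dot\omega)\Sigma'+4\dot\sigma\omega'-2(5\dot\sigma+4\dot\omega)'+4\nu-8\nu\phi'+8\dot\phi'.$$

At the horizon $\Sigma'\to-2$ and the other $\tau$-derivatives in this expression vanish. Hence $J=4(Z-1)$.

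Now consider $\tau\to0$. By section 4.5 and (4.2), $\dot\sigma$ and $\dot\omega$ are bounded and $\dot\phi=O(v^{1/2})$. Since $b,c=O(v)$, (5.8) and (4.2) give first $\dot\omega=O(v)$ and then $\dot\sigma=O(v)$. These bounds are locally uniform in $\lambda$.

It follows that $\dot\omega$ and $\dot\sigma$ obey the same equations (5.2) as $\omega$ and $\sigma$, and have the same expansions (5.3). In particular $5\dot\sigma+4\dot\omega\sim\lambda\tau$. As $\Sigma'\sim-2/\tau$, the first three terms of $J$ tend to $-4\lambda$.

The same bounds allow us to differentiate (4.7) and (4.8) under the integral. This gives $\dot\phi'-\phi'\to-1-\frac12\lambda\dot L$. Also $\dot\phi\,\phi'\to0$. The last three terms of $J$ therefore tend to $-4-4\lambda\dot L$.

Altogether $J=-4-4\lambda\dot\ell$. Equating this with $4(Z-1)$ gives $\lambda\dot\ell=-Z$, which is (5.6).

## References

[1] A. Buchel, C. P. Herzog, I. R. Klebanov, L. Pando Zayas and A. A. Tseytlin, "Non-extremal gravity duals for fractional D3-branes on the conifold," hep-th/0102105.

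[2] I. R. Klebanov and A. A. Tseytlin, "Gravity duals of supersymmetric $SU(N)\times SU(N+M)$ gauge theories," hep-th/0002159.

[3] I. R. Klebanov and M. J. Strassler, "Supergravity and a confining gauge theory: duality cascades and $\chi$SB-resolution of naked singularities," hep-th/0007191.

[4] A. Buchel, "Finite temperature resolution of the Klebanov–Tseytlin singularity," hep-th/0011146.

[5] S. S. Gubser, C. P. Herzog, I. R. Klebanov and A. A. Tseytlin, "Restoration of chiral symmetry: a supergravity perspective," hep-th/0102172.

[6] O. Aharony, A. Buchel and A. Yarom, "Holographic renormalization of cascading gauge theories," hep-th/0506002.

[7] O. Aharony, A. Buchel and P. Kerner, "The black hole in the throat: thermodynamics of strongly coupled cascading gauge theories," arXiv:0706.1768.

[8] M. Mahato, L. A. Pando Zayas and C. A. Terrero-Escalante, "Black holes in cascading theories: confinement/deconfinement transition and other thermal properties," arXiv:0707.2737.

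[9] A. Buchel, "Hydrodynamics of the cascading plasma," arXiv:0903.3605.

[10] I. Bena, A. Buchel and Ó. J. C. Dias, "Horizons cannot save the Landscape," arXiv:1212.5162.

[11] J. Maldacena and D. Martelli, "The unwarped, resolved, deformed conifold: fivebranes and the baryonic branch of the Klebanov–Strassler theory," arXiv:0906.0591.

[12] E. Cáceres, C. Núñez and L. A. Pando Zayas, "Heating up the baryonic branch with U-duality: a unified picture of conifold black holes," arXiv:1101.4123.

[13] S. S. Gubser, A. A. Tseytlin and M. S. Volkov, "Non-abelian 4-d black holes, wrapped 5-branes, and their dual descriptions," hep-th/0108205.

[14] L. A. Pando Zayas and A. A. Tseytlin, "Conformal sigma models for a class of $T^{p,q}$ spaces," hep-th/0007086.

[15] A. Buchel, "Chiral symmetry breaking in cascading gauge theory plasma," arXiv:1012.2404; "Klebanov–Strassler black hole," arXiv:1809.08484; "A bestiary of black holes on the conifold with fluxes," arXiv:2103.15188.
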